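# Exactly Similar Tests in an Instrumental Variables Regression With Unknown Error Variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of optimal tests under weak instruments treats the reduced-form variance as known. This paper removes that assumption. We convert any test that is similar with known variance into one that is exactly similar with unknown variance, for every instrument strength. The result covers the classical normal model and the model with heteroskedastic and autocorrelated (HAC) errors, where the variance estimator may have a fixed number of degrees of freedom. It gives exact versions of the conditional likelihood ratio (CLR) and conditional integrated likelihood (CIL) tests. Power envelopes for known and unknown variance differ by at most a constant times $\log n/\sqrt n$, uniformly over the parameter space. With homoskedastic errors, the exact CLR test remains efficient when the number of instruments is proportional to the sample size. With HAC errors, a rescaled score statistic has an exact $F$ distribution.

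## 1 Introduction

Instrumental variables (IVs) are often only weakly correlated with the endogenous regressor, and the usual t-test is then unreliable. The test of Anderson and Rubin (1949), or AR test, has correct size at any instrument strength, but it is inefficient in the over-identified model. Moreira (2003) recovers power by conditioning on a statistic that is sufficient for the first stage. Andrews, Moreira, and Stock (2006) find that his CLR test is numerically close to optimal with homoskedastic errors. For HAC errors, Andrews and Mikusheva (2016) and Moreira and Moreira (2019) extend the CLR test. Moreira, Sharifvaghefi, and Ridder (2020), hereinafter MSR, use model symmetries to derive the CIL test, and Moreira, Ridder, and Sharifvaghefi (2026) show that the CLR test separates the hypotheses whenever any test can.

This theory takes the variance as known and appeals to consistent estimation afterwards. The approximation is poor when the estimator has few degrees of freedom relative to the number of instruments, as is common with time series or clustered data. Andrews, Stock, and Sun (2019) list the accuracy of the underlying approximation among the open questions in the field.

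Much less is available when the variance is unknown. The AR test is exact in its $F$ or Hotelling form, and so is its split-sample version (Dufour and Jasiak (2001)). For the score test of Kleibergen (2002), Bekker and Kleibergen (2003) obtain finite-sample bounds. For a HAC estimator with fixed degrees of freedom, Martínez-Iriarte, Sun, and Wang (2020) show that a rescaled score statistic is asymptotically $F$ when identification is absent or nearly strong. In between, they need the degrees of freedom to grow. Ayyar, Matsushita, and Otsu (2022) show that estimating the variance invalidates the CLR test with many weak instruments, and give an asymptotic correction. To our knowledge, no exact counterpart of the CLR or CIL test has been found.

We construct one for every similar test. The estimated conditioning statistic fails to be independent of the pivotal statistic, but only because its conditional variance depends on the pivot in a known way. Adding a suitable combination of regression residuals makes this variance constant. The residuals carry the unknown error variance themselves, so it need not be estimated for this step. The step is possible only when the AR statistic is below a high quantile, and we reject otherwise. We prove that some restriction of this kind is unavoidable.

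The devices have precedents. Scheffé (1943) and Stein (1945) give up some information to obtain an exact pivot, and Barber and Candès (2015) use a matrix square root and spare residual directions to prescribe a Gram matrix. Läuter (1996) obtains exact tests from the independence between a standardized mean and the total cross-product matrix. Kleibergen (2005) combines the score test with a second test of small level. Our contribution is to show that these devices restore the conditioning argument, and that little power is lost.

Section 2 presents the model and the known-variance tests. Section 3 constructs the exact tests. Section 4 compares power with the known-variance case. Section 5 considers many instruments, and Section 6 drops normality. Section 7 discusses extensions and limitations. The appendix contains the proofs.

## 2 The IV Model and Statistics

### 2.1 The model

Let $y_1=y_2\beta+u$ and $y_2=\widetilde Z\pi+v_2$, with $k\ge2$ instruments and any controls partialled out. We test $H_0:\beta=\beta_0$ at level $\alpha\in(0,1)$ and write $\Delta=\beta-\beta_0$. Both versions of the problem that we study have the form

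$$Y=[Y_1:Y_2]=Z[M_1:M_2]+\mathcal E,\qquad H_0:M_1=0. \tag{2.1}$$

Here $Y_1$ is $n\times q$, $Y_2$ is $n\times d$, and $Z$ is a known $n\times p$ matrix with $Z'Z=I_p$. The rows of $\mathcal E$ are independent $N(0,\Omega)$, and $\Omega$ is positive definite and **unknown**.

*Homoskedastic errors.* Take $Y_1=y_1-y_2\beta_0$, $Y_2=y_2$, and $Z=\widetilde Z(\widetilde Z'\widetilde Z)^{-1/2}$. Then $(p,q,d)=(k,1,1)$, $M_2=\mu=(\widetilde Z'\widetilde Z)^{1/2}\pi$, and $M_1=\Delta\mu$. Controls are removed by an orthogonal rotation, which reduces $n$ by their number.

*HAC errors.* MSR observe a normal $2k$-vector with mean $(\Delta\mu',\mu')'$ and known variance $\Sigma_0$. We replace $\Sigma_0$ by the estimator $\widehat\Sigma=m^{-1}\sum_{j=1}^m\xi_j\xi_j'$, where the $\xi_j$ are further independent $N(0,\Sigma_0)$ vectors. Stacking these $n=m+1$ vectors as rows gives (2.1), with $Z$ the first unit vector, $(p,q,d)=(1,k,k)$, $\Omega=\Sigma_0$, $M_2=\mu'$, and $M_1=\Delta\mu'$.

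The second model is the limit experiment for series HAC estimators with $m$ fixed; see Müller (2007) and Lazarus, Lewis, Stock, and Watson (2018). With $N$ observations on $f_t=(z_t'(y_{1t}-y_{2t}\beta_0),\,z_t'y_{2t})$, the rows of $Y$ are

$$N^{-1/2}\sum_t f_t\quad\text{and}\quad(2/N)^{1/2}\sum_t\cos\big(\pi j(t-\tfrac12)/N\big)f_t,\quad j=1,\dots,m. \tag{2.2}$$

After a rotation, it also describes $m+1$ large clusters with a common distribution.

In both models $pq=k$ and $p+q=k+1$. We treat $p\times q$ matrices as vectors in $\mathbb R^k$, with inner product $\langle\cdot,\cdot\rangle$. We write $X\sim N(M,A\otimes V)$ when $X$ is normal with $\mathrm{Cov}(X_{ij},X_{i'j'})=A_{ii'}V_{jj'}$.

### 2.2 Similar tests

Let $R_j=Z'Y_j$, $\Gamma=\Omega_{11}^{-1}\Omega_{12}$, and $V=\Omega_{22}-\Omega_{21}\Gamma$. With known variance, tests are based on the independent statistics

$$S=R_1\Omega_{11}^{-1/2}\sim N(\theta,I_k),\qquad U=R_2-R_1\Gamma\sim N(M,I_p\otimes V),$$

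where $\theta=M_1\Omega_{11}^{-1/2}$ and $M=M_2-M_1\Gamma$. The statistic $U$ is a one-to-one linear function of the usual statistic $T$. It is complete and sufficient under the null. Hence every similar test is, up to null sets, a **conditional test**: a measurable $\phi(S,U,\Omega)\in[0,1]$ such that

$$\mathbb E\,\phi(S,u,\Omega)=\alpha\quad\text{for all }(u,\Omega),\text{ when }S\sim N(0,I_k). \tag{2.3}$$

We denote its known-variance power by $\Pi_\phi(M_1,M_2,\Omega)$.

With $w=U\Omega_{11}^{-1/2}$ and $r=\mathrm{tr}(UV^{-1}U')$, the Anderson-Rubin, score, and quasi-likelihood ratio statistics are

$$AR=\|S\|^2,\qquad LM=\frac{\langle S,w\rangle^2}{\|w\|^2},\qquad QLR=\frac{AR-r+\sqrt{(AR-r)^2+4r\,LM}}{2}.$$

The CQLR test rejects when $QLR$ exceeds its null quantile $\kappa(r)$ given $U$. With homoskedastic errors, it is the CLR test. The CLR and CIL statistics for HAC errors are recalled in (A.2).

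Fix $\gamma\in(0,\alpha)$, and let $c_\gamma$ be the $1-\gamma$ quantile of $\chi_k^2$. A conditional test is **guarded** if it rejects whenever $AR>c_\gamma$. Any conditional test $\phi$ has a guarded version $\phi^\gamma$. It equals one when $AR>c_\gamma$, and otherwise equals

$$\frac{(\alpha-\gamma)\,\phi}{\mathbb E_0[\phi\,1\{AR\le c_\gamma\}\mid U]}.$$

The denominator lies between $\alpha-\gamma$ and $\alpha$. Thus $\phi^\gamma\ge(1-\gamma/\alpha)\phi$, and guarding costs at most $\gamma/\alpha$ in power. One can also guard a test by setting its statistic to $+\infty$ when $AR>c_\gamma$ and taking the conditional quantile.

## 3 Exact Tests With Unknown Variance

To see the idea, suppose an estimator is $N(\mu,h(X)\sigma^2)$ given $X$, where $h$ is known and $\sigma$ is not. Suppose also that $h(X)\le a$, and that we have an independent residual $e\sim N(0,\sigma^2)$. Adding $(a-h(X))^{1/2}e$ gives an estimator that is $N(\mu,a\sigma^2)$ whatever the value of $X$. It is therefore independent of $X$.

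The IV model has this structure. For all parameter values,

$$Y_2\mid Y_1\sim N(ZM+Y_1\Gamma,\ I_n\otimes V). \tag{3.1}$$

Define

$$H=Y_1'Y_1,\qquad s=R_1H^{-1/2},\qquad D=[Z:Y_1H^{-1/2}],\qquad G=D'D=\begin{pmatrix}I_p&s\\s'&I_q\end{pmatrix}.$$

Under the null, $Y_1H^{-1/2}$ is uniformly distributed over matrices with orthonormal columns and is independent of $H$. Hence $s$ is independent of $H$ and is distributed as the first $k$ coordinates of a uniform unit vector in $\mathbb R^n$. In particular, $\|s\|^2\sim\mathrm{Beta}(k/2,(n-k)/2)$. This is the exact AR statistic, on a different scale.

The least-squares estimators in (3.1) depend on $s$ only through their variance $G^{-1}\otimes V$.

### 3.1 The score test

With HAC errors, the variance of the estimator of $M$ depends on $s$ only through $\|s\|$. This is enough for the score test.

**Theorem 1.** *In the HAC model with $m\ge k$, compute $\widehat{AR}$ and $\widehat{LM}$ with $\widehat\Sigma$ in place of $\Omega$. Under the null, for every $\mu$ and $\Sigma_0$,*

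$$\frac{(m-k+1)\,\widehat{LM}}{m+\widehat{AR}-\widehat{LM}}\sim F(1,m-k+1).$$

**Comments: 1.** This settles, for the linear model, the case left open by Martínez-Iriarte, Sun, and Wang (2020). For a nonrandom direction $w$, the result is classical. Hwang and Sun (2017) obtain the same $F$ law under strong identification.

**2.** The theorem shows that plug-in tests over-reject. For $k=5$ and $m=20$, the nominal 5% score test rejects with probability above $P(|t_{16}|>1.76)>0.09$. The plug-in CLR and CIL tests approach that test as instruments become strong.

### 3.2 Why conditioning fails

Under the null, the natural parameters of (2.1) are $\Omega^{-1}$ and $[0:M_2]\Omega^{-1}$. Their affine span is the whole natural parameter space. The minimal sufficient statistic is therefore $(Y'Y,Z'Y)$, and conditioning on it leaves nothing to test. We might look instead for some other estimator of the first stage that is independent of the pivot. There is none.

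**Proposition 1.** *Let $\tau$ be a possibly randomized statistic that is independent of $s$ given $H$ under every null distribution. Then the null distribution of $\tau$ does not depend on $M_2$.*

The obstruction is that $G$ becomes singular as $\|s\|\to1$. This is where the AR statistic is very large, and a guarded test does not need to estimate the first stage there.

### 3.3 Studentized conditional tests

Assume $n\ge2k+2+d$. With HAC errors, this means $m\ge3k+1$. Let $F_B$ and $F_\chi$ be the distribution functions of $\mathrm{Beta}(k/2,(n-k)/2)$ and $\chi^2_k$. Put $\varepsilon^2=F_B^{-1}(1-\gamma)$, and choose $a,b>1$ with

$$(1-1/a)(1-1/b)=\varepsilon^2. \tag{3.2}$$

For example, we can take $a=b=1/(1-\varepsilon)$. Let $\Lambda=\mathrm{diag}(aI_p,bI_q)$.

*Step 1.* Rescale the pivot:

$$S^*=\frac{s}{\|s\|}\Big[F_\chi^{-1}\big(F_B(\|s\|^2)\big)\Big]^{1/2}.$$

Under the null, $S^*\sim N(0,I_k)$ independently of $H$. Also, $\|S^*\|^2>c_\gamma$ if and only if $\|s\|>\varepsilon$. In that case, reject and stop.

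*Step 2.* If $\|s\|\le\varepsilon$, then (3.2) makes $G-\Lambda^{-1}$, and hence $\Lambda-G^{-1}$, positive semidefinite. Let $[K_1:K_2]$ be an orthonormal basis of the orthogonal complement of the columns of $D$, where $K_1$ has $k+1$ columns. The basis is obtained from $Y_1$ by Gram-Schmidt, or is drawn uniformly. Define

$$\begin{pmatrix}U^*\\H^{1/2}\Gamma^*\end{pmatrix}=G^{-1}D'Y_2+(\Lambda-G^{-1})^{1/2}K_1'Y_2,\qquad V^*=\frac{a\,Y_2'K_2K_2'Y_2}{n-2k-2}. \tag{3.3}$$

*Step 3.* Let $\Omega^*$ be the variance matrix with $\Omega^*_{11}=H/n$, regression coefficient $\Gamma^*$, and residual variance $V^*$. Reject with probability $\phi(S^*,U^*,\Omega^*)$.

We call the result the **Studentized** test $\phi^*$. If $\phi$ is not guarded, $\phi^*$ denotes the Studentized version of $\phi^\gamma$.

**Lemma 1.** *For all parameter values, given $Y_1$ with $\|s\|\le\varepsilon$, the statistics $U^*$, $\Gamma^*$, and $V^*$ are independent, with*

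$$U^*\sim N(M,aI_p\otimes V),\qquad\Gamma^*\sim N(\Gamma,bH^{-1}\otimes V),\qquad\frac{n-2k-2}{a}V^*\sim\mathrm{Wishart}(n-2k-2,V).$$

These laws do not involve $s$, which gives our main result.

**Theorem 2.** *Let $\phi$ be any conditional test, and let $n\ge2k+2+d$. Under the null,*

$$\mathbb E\,\phi^*=\alpha\qquad\text{for every }M_2\text{ and every positive definite }\Omega.$$

**Comments: 1.** The theorem places no smoothness condition on $\phi$. It applies to the CQLR, CLR, and CIL tests, and to the weighted-average power tests of Moreira and Moreira (2019). Inverting $\phi^*$ gives confidence sets with exact coverage.

**2.** The test $\phi^*$ rejects whenever the exact AR test of level $\gamma$ does. For every fixed $n$, its power tends to one as $\|\theta\|\to\infty$, uniformly in $\Omega$.

**3.** Suppose $\phi$ is invariant to the group of MSR and the basis is drawn uniformly. Then the rejection probability of $\phi^*$ given the data is invariant too. Indeed, the group preserves the span of $D$ and rotates its last $q$ columns, and that rotation can be absorbed into $K_1$.

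The test $\phi^*$ depends on the choice of residual basis. For the CQLR test with HAC errors, we can remove this dependence. Let $\varpi(AR,r)$ be the null rejection probability of the guarded CQLR test given $AR$ and $r$. Let $\hat p$ be the average of $\varpi(\|S^*\|^2,U^*V^{*-1}U^{*\prime})$ over uniformly drawn bases, with $\hat p=1$ if $\|s\|>\varepsilon$. Let $\widehat U=R_2-R_1\widehat\Sigma_{11}^{-1}\widehat\Sigma_{12}$.

**Proposition 2.** *In the HAC model, reject when the squared cosine between $s$ and $\widehat UH^{-1/2}$ exceeds the $1-\hat p$ quantile of $\mathrm{Beta}(1/2,(k-1)/2)$. This test is nonrandomized, depends on the data only through $(R_1,R_2,\widehat\Sigma)$, and has null rejection probability $\alpha$ for all $\mu$ and $\Sigma_0$.*

## 4 Power Comparisons

We now show that Studentization preserves power. In this section, $k$ is fixed, $\gamma=1/n<\alpha$, and $a=b=1/(1-\varepsilon)$. The letter $C$ denotes constants that depend only on $k$ and $\alpha$.

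**Theorem 3.** *For every conditional test $\phi$ and all $(M_1,M_2,\Omega)$,*

$$\mathbb E\,\phi^*\ \ge\ \inf_{\Omega'\in\mathcal B}\Pi_\phi(M_1,M_2,\Omega')-C\frac{\log n}{\sqrt n},$$

*where $\mathcal B$ is the set of positive definite $\Omega'$ with $\|\Omega^{-1/2}\Omega'\Omega^{-1/2}-I\|\le C\sqrt{\log n/n}$.*

**Comment:** The constant does not depend on the test, the alternative, the instrument strength, or the condition number of $\Omega$. The bound thus covers the near-singular designs studied by MSR. The infimum is needed because an arbitrary $\phi$ may be discontinuous in $\Omega$.

**Corollary 1.** *(i) For the CLR test with homoskedastic errors, and the CQLR test with HAC errors,*

$$\mathbb E\,\phi^*\ge\Pi_\phi(M_1,M_2,\Omega)-C\log n/\sqrt n\quad\text{for all parameter values.}$$

*(ii) Take any test that is similar when the variance is known to be $\Omega_0$. There is a test, similar for all variances, whose power at $\Omega_0$ is lower by at most $C\log n/\sqrt n$ for all $(M_1,M_2)$.*

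*(iii) For the CLR and CIL tests with HAC errors, $\liminf_n\mathbb E\,\phi^*\ge\Pi_\phi(M_1,M_2,\Omega)$ at every parameter value.*

**Comment:** A test that is similar for all variances is also similar at $\Omega_0$. By part (ii), any weighted-average power envelope for similar tests at a given variance therefore changes by at most $C\log n/\sqrt n$ when the variance becomes unknown.

## 5 Homoskedastic Errors and Many Instruments

When $k$ is proportional to $n$, estimating the variance matters to first order. The noise added in (3.3) does not vanish either. It turns out to cost exactly what not knowing the variance must cost.

**Theorem 4.** *In the homoskedastic model, fix $\Omega$. Let $k/n\to\varrho\in(0,1/2)$, $\mu'\mu/n\to\lambda\in(0,\infty)$, and $\Delta=h/\sqrt n$. Take $\gamma=1/n$ and $b\to\infty$, with $a$ given by (3.2). The power of the Studentized CLR test converges to $P(|N(h/\sigma,1)|>z_{1-\alpha/2})$, where*

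$$\sigma^2=\frac{\Omega_{11}}{\lambda^2}\Big(\lambda+\frac{\varrho}{1-\varrho}V\Big).$$

**Comment:** This $\sigma^2$ is the asymptotic variance of the limited information maximum likelihood estimator (Bekker (1994)). Chioda and Jansson (2009) show that it is the efficiency bound for rotation-invariant procedures. The Studentized CLR test attains the corresponding power while being exactly similar at each sample size.

## 6 Non-Normal Errors

With time series, (2.1) holds only in the limit. The next result needs a central limit theorem for the $m+1$ sums in (2.2), and no consistent estimator of the variance.

**Theorem 5.** *In the HAC model, fix $m\ge3k+1$, $\gamma$, $a$, and $b$. Suppose that*

$$Y^{(N)}-Z[0:M^{(N)}]\to_dN(0,I_n\otimes\Omega)$$

*for a positive definite $\Omega$ and an arbitrary sequence $M^{(N)}$, bounded or not. Then the rejection probabilities of the Studentized CQLR, CLR, and CIL tests converge to $\alpha$.*

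## 7 Conclusion and Extensions

MSR show that it matters whether a variance is known or fixed. We find that similar testing does not require it to be known. Each known-variance similar test has an exact counterpart, and the power envelopes agree up to a vanishing error.

The proof of Theorem 2 uses only (3.1), the null law of $(s,H)$, and (2.3). It does not use the relation between $M_1$ and $M_2$, and it needs $n\ge 2k+2+d$ only to make $V^*$ invertible. It therefore applies to several endogenous regressors. It also applies when the rows of $Y_2$ are Gaussian processes. Take $Y_1$ to be a moment function at the null value and $Y_2$ to be the whole moment process. The theorem then gives exact versions of the tests of Andrews and Mikusheva (2016) for nonlinear GMM with an estimated covariance function.

Some questions remain open. The rows in (2.1) must have a common variance, so a small number of heterogeneous clusters is not covered. The Studentized CLR and CIL tests depend on a residual basis, and we do not know whether an analogue of Proposition 2 holds for them. We do not claim that the rate in Theorem 3 is sharp, and we have not studied numerically the best $\gamma$, $a$, and $b$ for small $m$.

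## Appendix: Proofs

**Proof of Theorem 1.** The statistic $\widehat U$ is the coefficient on $Z$ in the regression of $Y_2$ on $D$. By (3.1),

$$\widehat U\mid Y_1\sim N\big(M,\ V/(1-\|s\|^2)\big).$$

The residual cross-product matrix $W_2$ of that regression is independent of $(Y_1,\widehat U)$. Under the null, $s/\|s\|$ is uniform and independent of $(\|s\|,H)$. Therefore

$$s/\|s\|\ \text{ is independent of }\ (\|s\|,H,\widehat U,W_2). \tag{A.1}$$

Let $s_1$ be the component of $s$ along $\widehat UH^{-1/2}$. By (A.1), $(s_1^2,\|s\|^2)$ has the same law as for a fixed direction. Thus $s_1^2/(1-\|s\|^2)$ is a ratio of independent $\chi_1^2$ and $\chi^2_{n-k}$ variables, and $n-k=m-k+1$.

Put $A=\widehat{AR}/m$ and $A_1=\widehat{LM}/m$. Since $H=m\widehat\Sigma_{11}+R_1'R_1$, the Sherman-Morrison formula gives

$$1-\|s\|^2=\frac1{1+A},\qquad s_1^2=\frac{A_1}{(1+A)(1+A-A_1)}.$$

Hence $s_1^2/(1-\|s\|^2)=A_1/(1+A-A_1)$, as required. ∎

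**Proof of Proposition 1.** Fix $\Omega_{11}$ and $V$, and let $\eta=(M,\Gamma)$ vary under the null. For measurable $0\le f\le1$, let $g(\eta;s,H)=\mathbb E_\eta[f(\tau)\mid s,H]$. We use the version obtained by integrating first over (3.1), and then over $Y_1$ given $(s,H)$. The total variation bound for normal shifts gives

$$|g(\eta;s,H)-g(\eta';s,H)|^2\le\mathrm{tr}(V^{-1}\delta'G\delta),\qquad\delta=\begin{pmatrix}M-M'\\H^{1/2}(\Gamma-\Gamma')\end{pmatrix}.$$

By assumption, $g(\eta;s,H)$ equals a function $g(\eta;H)$ almost surely. By continuity in $\eta$, the null set can be taken common to all $\eta$. The support of $s$ is the unit ball. So for almost every $H$, the bound holds for $g(\cdot\,;H)$ with $G$ evaluated at any $s$ in the closed ball.

Take unit vectors $e_1\in\mathbb R^p$ and $e_2\in\mathbb R^q$, and any $1\times d$ vector $c$. At $s=\pm e_1e_2'$, the matrix $G$ annihilates $\delta_\pm=(e_1',\mp e_2')'c$. Thus $g(\cdot\,;H)$ is unchanged by both shifts. Their sum adds $2e_1c$ to $M$ and leaves $\Gamma$ alone. Such matrices span $\mathbb R^{p\times d}$, so $g(\eta;H)$ does not depend on $M$. Neither does the law of $H$. ∎

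**Proof of Lemma 1.** Condition on $Y_1$ and the basis. By (3.1), the matrices $G^{-1}D'Y_2$, $K_1'Y_2$, and $K_2'Y_2$ are independent and normal. The first has mean $(M',\Gamma'H^{1/2})'$ and variance $G^{-1}\otimes V$. The other two have independent $N(0,V)$ rows. The left side of the first equation in (3.3) therefore has the same mean and variance $\Lambda\otimes V$. Since $\Lambda$ is block diagonal, the claim follows. ∎

When $\|s\|>\varepsilon$, a guarded test ignores $(U^*,\Gamma^*,V^*)$. In the proofs below, we define them on that event as fresh draws from the laws in Lemma 1. Then Lemma 1 holds for every $Y_1$, and $\phi^*=\phi^\gamma(S^*,U^*,\Omega^*)$ everywhere. A guarded $\phi$ satisfies $\phi^\gamma=\phi$.

**Proof of Theorem 2.** By Lemma 1, the law of $(U^*,\Omega^*)$ given $Y_1$ depends only on $H$. Under the null, $S^*\sim N(0,I_k)$ independently of $H$. Hence $S^*$ is independent of $(U^*,\Omega^*)$. Now apply (2.3) to $\phi^\gamma$. ∎

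**Proof of Proposition 2.** Given the data, a uniform basis makes $[K_1:K_2]'Y_2$ a uniform rotation of a matrix with cross-product $W_2$. Also $U^*=\widehat U+v'K_1'Y_2$, where $\|v\|^2=a-1/(1-\|s\|^2)$. Hence $\hat p$ is a function of $(\|s\|,\widehat U,W_2)$, and so of $(R_1,R_2,\widehat\Sigma)$.

By (A.1), the squared cosine is $\mathrm{Beta}(1/2,(k-1)/2)$ and independent of $\hat p$. The null rejection probability is thus $\mathbb E\hat p=\mathbb E\,\varpi(\|S^*\|^2,U^*V^{*-1}U^{*\prime})$. This equals $\alpha$, because $S^*$ is standard normal and independent of $(U^*,V^*)$. ∎

**Lemma A.1.** *Let $x=-\log(1-\|s\|^2)$. Then $(n-k)x\le\|S^*\|^2\le nx$.*

*Proof.* The null density of $x$ is proportional to $(1-e^{-x})^{k/2-1}e^{-(n-k)x/2}$. Its ratio to the density of $\chi^2_k/c$ has logarithmic derivative

$$\Big(\frac k2-1\Big)\Big(\frac1{e^x-1}-\frac1x\Big)+\frac{c-n+k}2.$$

The second factor of the first term lies in $(-1/2,0)$. The ratio is therefore nonincreasing for $c=n-k$ and increasing for $c=n$. So $x$ lies stochastically between $\chi_k^2/n$ and $\chi^2_k/(n-k)$. Comparing quantiles gives the claim. ∎

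**Proof of Theorem 3.** Guarding costs at most $1/(\alpha n)$, so we take $\phi$ to be guarded. By enlarging $C$, we may take $n$ large. Lemma A.1 gives $\varepsilon^2\le c_\gamma/(n-k)\le C\log n/n$. Put

$$L=\|\theta\|^2,\qquad\rho=R_1\Omega_{11}^{-1/2}\sim N(\theta,I_k),\qquad\bar H=\Omega_{11}^{-1/2}(H/n)\Omega_{11}^{-1/2}=\frac{W+\rho'\rho}{n},$$

where $W\sim\mathrm{Wishart}(n-p,I_q)$.

*Step 1: distant alternatives.* We have $\|s\|^2\ge\|\rho\|^2/(\|W\|+\|\rho\|^2)$. With probability at least $1-C/n$, both $\|W\|\le2n$ and $\|\rho-\theta\|^2\le C\log n$. For a large enough constant $C_1$, it follows that $L>C_1\log n$ implies $\mathbb E\phi^*\ge P(\|s\|>\varepsilon)\ge1-C/n$. From now on, $L\le C_1\log n$.

*Step 2: the pivot.* Let $P_1$ be the law of $(S^*,H)$, and let $P_0$ be its null law with the same $\Omega_{11}$. Under $P_2$, let $H$ have its null law and let $S^*\mid H\sim N(\theta_H,I_k)$, where $\theta_H=M_1(H/n)^{-1/2}$. Since $\rho$ is a function of $(S^*,H)$, the densities with respect to $P_0$ are

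$$\ell_1=e^{\langle\theta,\rho\rangle-L/2},\qquad\ell_2=e^{\langle\theta_H,S^*\rangle-\|\theta_H\|^2/2}.$$

With $\zeta=\|S^*\|/(\sqrt n\|s\|)$, we have $\langle\theta_H,S^*\rangle=\zeta\langle\theta,\rho\bar H^{-1}\rangle$ and $\|\theta_H\|^2=\langle\theta,\theta\bar H^{-1}\rangle$.

The event $\mathcal G=\{\|\bar H-I\|\le1/2,\ \|\rho\|^2\le n/4\}$ has $P_1$-probability at least $1-C/n$. On $\mathcal G$, we have $\|s\|^2\le2\|\rho\|^2/n\le1/2$, and Lemma A.1 gives $|\zeta-1|\le C(1+\|\rho\|^2)/n$. Hence, on $\mathcal G$,

$$|\log(\ell_1/\ell_2)|\le C\big(L+\sqrt L\|\rho\|\big)\Big(\|\bar H-I\|+\frac{1+\|\rho\|^2}{n}\Big).$$

The last factor has second moment at most $C/n$ under $P_1$. By the Cauchy-Schwarz inequality,

$$d_{TV}(P_1,P_2)=\mathbb E_1(1-\ell_2/\ell_1)_+\le\mathbb E_1\min\{1,|\log(\ell_1/\ell_2)|\}\le C(1+L)/\sqrt n.$$

Replacing the marginal law of $H$ in $P_2$ by its law under $P_1$ at most doubles this bound.

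*Step 3: the conditioning statistic.* Append $(\Gamma^*,V^*)$ to both laws, using the conditional distribution given $H$ from Lemma 1. This leaves the distance unchanged. Given all these variables, $U^*\sim N(M,aI_p\otimes V)$. Its distance from $N(M_2-M_1\Gamma^*,I_p\otimes V^*)$ is at most

$$C\min\Big\{1,\ \|M_1(\Gamma^*-\Gamma)V^{-1/2}\|+\|a^{-1}V^{-1/2}V^*V^{-1/2}-I\|\Big\}.$$

Given $H$, the first norm has second moment at most $Cb\|\theta_H\|^2/n$, which is at most $CL/n$ on $\mathcal G$. The second norm has mean at most $C/\sqrt n$.

The law of $(S^*,U^*,\Omega^*)$ is therefore within $C\log n/\sqrt n$ of the following law: draw $\Omega^*$ from its actual distribution, and then draw $(S,U)$ from the known-variance model with parameters $(M_1,M_2,\Omega^*)$. Thus

$$\big|\mathbb E\phi^*-\mathbb E\,\Pi_\phi(M_1,M_2,\Omega^*)\big|\le C\log n/\sqrt n.$$

*Step 4: the variance estimator.* Let $\Xi=\Omega_{11}^{1/2}(\Gamma^*-\Gamma)V^{-1/2}$. Given $H$, it is $N(0,(b/n)\bar H^{-1}\otimes I_d)$. The block-triangular change of variables that takes $\Omega$ to $I$ takes $\Omega^*$ to

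$$\begin{pmatrix}\bar H&\bar H\Xi\\\Xi'\bar H&\Xi'\bar H\Xi+V^{-1/2}V^*V^{-1/2}\end{pmatrix}.$$

Normal and chi-square tail bounds, together with $a-1\le C\varepsilon$, put this matrix within $C\sqrt{\log n/n}$ of $I$ with probability at least $1-C/n$. On that event, $\Omega^*\in\mathcal B$. ∎

For the next lemma, we recall the HAC statistics. Write $S$ and $w$ as columns, and put $B=\Omega_{11}^{-1/2}\Omega_{21}\Omega_{11}^{-1/2}$ and $A_\vartheta=I\cos\vartheta-B\sin\vartheta$. For $|\vartheta|\le\pi/2$, the continuously updated GMM objective is

$$Q(\vartheta)=(A_\vartheta S-w\sin\vartheta)'\Psi_\vartheta^{-1}(A_\vartheta S-w\sin\vartheta),\qquad\Psi_\vartheta=A_\vartheta A_\vartheta'+\Omega_{11}^{-1/2}V\Omega_{11}^{-1/2}\sin^2\vartheta.$$

The statistics in MSR are

$$LR=Q(0)-\min_\vartheta Q(\vartheta),\qquad IL=\int e^{[Q(0)-Q(\vartheta)]/2}\,\omega(\vartheta,\Omega)\,|\sin\vartheta|^{k-2}d\vartheta, \tag{A.2}$$

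where the determinant factor $\omega$ is positive and continuous.

**Lemma A.2.** *Let $\phi$ be the CQLR, CLR, or CIL test, and let $\Omega_j\to\Omega$, which is positive definite. Suppose that (a) $u_j\to u\ne0$, or (b) $\|u_j\|\to\infty$ and $u_j/\|u_j\|\to u$. Let $\phi_\infty$ be $\phi(\cdot,u,\Omega)$ in case (a), and the score test at $(u,\Omega)$ in case (b). For $S$ outside a null set, $S_j\to S$ implies $\phi(S_j,u_j,\Omega_j)\to\phi_\infty(S)$. The same holds for the guarded versions.*

*Proof.* The function $Q(0)-Q(\vartheta)$ has Hessian $2(I-A_\vartheta'\Psi_\vartheta^{-1}A_\vartheta)$ in $S$, which is positive definite for $\vartheta\ne0$. So $LR$ is convex in $S$, and $IL$ is strictly convex. Also, $QLR+r$ is the largest squared singular value of $[S:\sqrt r\,w/\|w\|]$, so $QLR$ is convex.

A convex function has null level sets except possibly at its minimum. Both $QLR$ and $LR$ attain their minimum of zero only when $\langle S,w\rangle=0$; for $LR$, use $Q'(0)=-2\langle S,w\rangle$. Each statistic thus has a continuous null distribution function, which is strictly increasing on its range. In case (a), joint continuity of the statistic gives convergence of the quantiles, and hence of the tests.

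In case (b), $QLR\to LM$. Let $e=\lim w_j/\|w_j\|$, and put $\vartheta=z/\|w_j\|$. Then $Q(\vartheta)\to\|S-ze\|^2$ locally uniformly, and $Q(\vartheta)\ge c_1z^2-c_2$ for some $c_1>0$ and $c_2$. Hence $LR\to\langle S,e\rangle^2=LM$. By dominated convergence,

$$\|w_j\|^{k-1}IL\to\omega(0,\Omega)\int e^{z\langle S,e\rangle-z^2/2}|z|^{k-2}dz,$$

which is strictly increasing in $LM$. The quantiles converge as before. The denominator in the definition of $\phi^\gamma$ converges by dominated convergence. ∎

**Proof of Corollary 1.** Let $t=C\sqrt{\log n/n}$. For (i) and (ii), Step 1 above lets us assume $L\le C_1\log n$. If $\Omega_{11}=I$ and $\Omega'\in\mathcal B$, then $\Omega'_{11}-I$, $(\Gamma'-\Gamma)V^{-1/2}$, and $V^{-1/2}V'V^{-1/2}-I$ are all $O(t)$. Here the primes label the blocks of $\Omega'$. The known-variance laws of $(S,U)$ under $\Omega$ and $\Omega'$ are then within

$$Ct(1+\sqrt L)\le C\log n/\sqrt n \tag{A.3}$$

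in total variation.

(ii) Change variables in (2.1) by a block-triangular map so that $\Omega_0=I$. Write the given test as $\phi_0(S,U)$, and set $\phi(S,U,\Omega')=\phi_0(S,U)$ for every $\Omega'$. Apply Theorem 2, Theorem 3, and (A.3).

(i) By invariance, take $\Omega_{11}=I$. Given $U$, the acceptance region is the ellipsoid

$$\frac{LM}{\kappa}+\frac{AR-LM}{\kappa'}\le1,\qquad\kappa=\kappa(r),\quad\kappa'=\kappa+r.$$

Its null probability is $P(\kappa,\kappa')=P(\chi_1^2/\kappa+\chi^2_{k-1}/\kappa'\le1)=1-\alpha$. So $\kappa$ lies between the $1-\alpha$ quantiles of $\chi_1^2$ and $\chi^2_k$. With $f_j$ the $\chi_j^2$ density and $g_j(z)=zf_j(z)$,

$$\kappa\,\partial_\kappa P=\mathbb E\,g_1\big(\kappa(1-\chi^2_{k-1}/\kappa')_+\big)\ge1/C,\qquad0\le\kappa'\partial_{\kappa'}P\le\sup g_{k-1}\le C.$$

The lower bound follows from continuity on a compact set of values of $(\kappa,1/\kappa')$. Thus $\kappa$ decreases in $\kappa'$, with $|d\log\kappa|\le C|d\log\kappa'|$. Since $r=\kappa'-\kappa$, we also have $|d\log\kappa'|\le|d\log r|$.

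Replacing $\Omega$ by $\Omega'$ changes $\log r$ and the direction of $w$ by $O(t)$. The new ellipsoid is therefore the image of the old one under a linear map $I+O(t)$. Its probability under $N(\theta,I_k)$ changes by at most $Ct(1+\sqrt L)$. Together with (A.3), this bounds the variation of $\Pi_\phi$ over $\mathcal B$, and Theorem 3 applies.

(iii) By Lemma A.2(a), $\Pi_\phi$ is continuous in $\Omega$. Apply Theorem 3. ∎

**Proof of Theorem 4.** Chi-square tail bounds give $\varepsilon^2\to\varrho$, so $a\to1/(1-\varrho)$. Since $\|\theta\|$ is bounded, the law of $Y_1$ is contiguous to its null law. Hence

$$P(\|s\|>\varepsilon)\to0,\qquad H/n\to_p\Omega_{11},\qquad\|S^*\|^2/n\to_p\varrho,\qquad\|s\|^2\to_p\varrho.$$

In particular, guarding is negligible, and $S^*=(1+o_p(1))R_1/\sqrt{\Omega_{11}}$ with a scalar factor.

By Lemma 1, $U^*\sim N((1-\Delta\Gamma)\mu,aVI_k)$ independently of $Y_1$. Therefore $\mu'U^*/n\to_p\lambda$ and

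$$\|U^*\|^2/n\to_p\lambda^*=\lambda+\varrho V/(1-\varrho).$$

Given $U^*$, the ratio $R_1'U^*/\|U^*\|$ is normal with variance $\Omega_{11}$ and mean $\Delta\mu'U^*/\|U^*\|\to_ph\lambda/\sqrt{\lambda^*}$. So the $LM$ statistic computed from $(S^*,U^*)$ converges in law to the square of $N(h/\sigma,1)$.

Next, $V^*\to_pV/(1-\varrho)$, so $r/n\to_p\bar r=\varrho+(1-\varrho)\lambda/V>\varrho$. The CLR test accepts when

$$LM\le\kappa\Big(1-\frac{AR-LM}{\kappa+r}\Big).$$

For bounded $\kappa$, the factor in parentheses tends to $1-\varrho/\bar r>0$, both under the alternative and for $S\sim N(0,I_k)$. Monotonicity in $\kappa$ then gives $\kappa(r)\to_pz^2_{1-\alpha/2}/(1-\varrho/\bar r)$. The test thus accepts when $LM\le z^2_{1-\alpha/2}+o_p(1)$. ∎

**Proof of Theorem 5.** Any subsequence has a further subsequence along which $M^{(N)}$ converges, or diverges with a convergent direction. Adding $ZM$ to $Y_2$ adds $M$ to $U^*$ and leaves $S^*$ and $\Omega^*$ unchanged. So, on $\|s\|\le\varepsilon$, the triple $(S^*,U^*-M^{(N)},\Omega^*)$ is a fixed function of $Y^{(N)}-Z[0:M^{(N)}]$ and of any independent rotation of the basis. This function is continuous almost everywhere, and $\|s\|=\varepsilon$ has probability zero in the limit.

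By Lemma A.2 and the extended continuous mapping theorem, the rejection probability converges to the null rejection probability of a Studentized test in the normal model. In the first case this is $\phi^*$ itself. In the second, it is the Studentized score test with a fixed direction. Both equal $\alpha$ by Theorem 2. ∎

## References

Anderson, T. W., and H. Rubin (1949): "Estimation of the Parameters of a Single Equation in a Complete System of Stochastic Equations," *Annals of Mathematical Statistics*, 20.

Andrews, D. W. K., M. J. Moreira, and J. H. Stock (2006): "Optimal Two-Sided Invariant Similar Tests for Instrumental Variables Regression," *Econometrica*, 74.

Andrews, I., and A. Mikusheva (2016): "Conditional Inference With a Functional Nuisance Parameter," *Econometrica*, 84.

Andrews, I., J. H. Stock, and L. Sun (2019): "Weak Instruments in Instrumental Variables Regression: Theory and Practice," *Annual Review of Economics*, 11.

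Ayyar, S., Y. Matsushita, and T. Otsu (2022): "Conditional Likelihood Ratio Test With Many Weak Instruments," arXiv:2210.07680.

Barber, R. F., and E. J. Candès (2015): "Controlling the False Discovery Rate via Knockoffs," *Annals of Statistics*, 43.

Bekker, P. A. (1994): "Alternative Approximations to the Distributions of Instrumental Variable Estimators," *Econometrica*, 62.

Bekker, P., and F. Kleibergen (2003): "Finite-Sample Instrumental Variables Inference Using an Asymptotically Pivotal Statistic," *Econometric Theory*, 19.

Chioda, L., and M. Jansson (2009): "Optimal Invariant Inference When the Number of Instruments Is Large," *Econometric Theory*, 25.

Dufour, J.-M., and J. Jasiak (2001): "Finite Sample Limited Information Inference Methods for Structural Equations and Models With Generated Regressors," *International Economic Review*, 42.

Hwang, J., and Y. Sun (2017): "Asymptotic F and t Tests in an Efficient GMM Setting," *Journal of Econometrics*, 198.

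Kleibergen, F. (2002): "Pivotal Statistics for Testing Structural Parameters in Instrumental Variables Regression," *Econometrica*, 70.

Kleibergen, F. (2005): "Testing Parameters in GMM Without Assuming That They Are Identified," *Econometrica*, 73.

Läuter, J. (1996): "Exact t and F Tests for Analyzing Studies With Multiple Endpoints," *Biometrics*, 52.

Lazarus, E., D. J. Lewis, J. H. Stock, and M. W. Watson (2018): "HAR Inference: Recommendations for Practice," *Journal of Business & Economic Statistics*, 36.

Martínez-Iriarte, J., Y. Sun, and X. Wang (2020): "Asymptotic F Tests Under Possibly Weak Identification," *Journal of Econometrics*, 218.

Moreira, H., and M. J. Moreira (2019): "Optimal Two-Sided Tests for Instrumental Variables Regression With Heteroskedastic and Autocorrelated Errors," *Journal of Econometrics*, 213.

Moreira, M. J. (2003): "A Conditional Likelihood Ratio Test for Structural Models," *Econometrica*, 71.

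Moreira, M. J., G. Ridder, and M. Sharifvaghefi (2026): "Power Bounds and Efficiency Loss for Asymptotically Optimal Tests in IV Regression," arXiv:2603.21004.

Moreira, M. J., M. Sharifvaghefi, and G. Ridder (2020): "Optimal Invariant Tests in an Instrumental Variables Regression With Heteroskedastic and Autocorrelated Errors," arXiv:2008.13042.

Müller, U. K. (2007): "A Theory of Robust Long-Run Variance Estimation," *Journal of Econometrics*, 141.

Scheffé, H. (1943): "On Solutions of the Behrens-Fisher Problem, Based on the t-Distribution," *Annals of Mathematical Statistics*, 14.

Stein, C. (1945): "A Two-Sample Test for a Linear Hypothesis Whose Power Is Independent of the Variance," *Annals of Mathematical Statistics*, 16.
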